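# Critical droplets and sharp asymptotics for crystal nucleation in a continuum gas of soft disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nucleation of a crystal in a two-dimensional gas whose particles have continuous positions. The particles live on a finite torus, interact through Radin's soft disk potential, and are created and removed according to a Metropolis rule at inverse temperature $\beta\to\infty$. The chemical potential exceeds its coexistence value by $h\in(0,1)$, with $2/h\notin\mathbb N$. We prove that the gate for nucleation consists of quasi-hexagons with one particle attached to a longest side. The time needed to reach a small positive density, independent of $h$ and of the volume, is asymptotically exponential. Its mean is of order $\beta^{2k-3}e^{\beta\Gamma}$, where $k$ and $\Gamma$ are the size and the energy of the critical droplet. For $h<1/3$ we compute the leading constant. The same laws hold for the time spent in the vapour before any density below close packing is reached. This establishes a nucleation law proposed by den Hollander and Jansen, with no assumption on the energy landscape. We also obtain the corresponding Eyring–Kramers formula for narrow smooth wells.

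*AMS 2020 subject classifications.* 60J76; 60K35; 82C22; 82C26.

## 1 Introduction

**Background.** A supersaturated vapour survives until a fluctuation produces a droplet large enough to grow. Two basic questions are how long this takes and which configurations are crossed on the way. For many lattice gases and spin systems at low temperature, both have precise answers [BH, OV]. In a lattice model, however, the crystal structure is prescribed. To describe crystallisation one has to let the particles choose their positions.

**Soft disks.** We consider particles with a hard core and a short-range attraction that weakens linearly with the distance. Radin [R] proved that the ground states of this system are pieces of the triangular lattice. The particles are born at arbitrary points of a torus $\Lambda$ and die, with rates that make the grand-canonical Gibbs measure reversible.

Den Hollander and Jansen proposed this system as a model for metastability in the continuum; see [J] and the challenges collected in [BH, Chapter 22]. They identified the critical size $k$ and the barrier $\Gamma$, and predicted a mean crossover time of order $\beta^{2k-3}e^{\beta\Gamma}/|\Lambda|$. Their programme relies on unproved properties of the energy landscape, among them the absence of deep wells. To our knowledge no proof has appeared.

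**Goals.** We identify the gate (Theorem 4.1) and prove the predicted law, with an explicit constant when $h<1/3$ (Theorems 4.2 and 4.3). We then treat narrow smooth wells (Theorem 4.5). Three difficulties arise that are absent on a lattice.

- There is no energy gap, so a droplet that is a dead end on the lattice might escape by deforming. We exclude this by a rigidity estimate.
- The particle that follows the critical one lands at a random distance from its ideal site, and this distance does not vanish as $\beta\to\infty$. We show that, for $h<1/3$, every landing that lowers the energy can be repaired below the barrier. This determines the constant.
- There is a continuum of strained and polycrystalline wells. We show that, below an absolute density $\rho_*$, all of them are shallower than $\Gamma$.

We do not settle one part of the problem as it was posed, in which the target has a density near close packing. For target densities above $\rho_*$ we obtain the gate, the nucleation rate and the time spent in the vapour. We give no upper bound on the duration of the subsequent growth.

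**Literature.** The ground states of sticky disks were found by Harborth [Ha] and by Heitmann and Radin [HR]. Those of soft disks were found by Radin [R], whose result was extended by Del Nin and De Luca [DD]. De Luca and Friesecke [DF] determined when the ground state is unique. Another continuum system studied in connection with metastability is the Widom–Rowlinson model [HJKP], whose critical droplet is a macroscopic disk of liquid.

**State of the art.** On the lattice, critical droplets were described in [NS, BC] for Glauber dynamics and in [HOS] for Kawasaki dynamics. The potential-theoretic approach [BEGK] led to sharp asymptotics in [BM, BHN]. We use this approach, together with the distinction between good and bad attachment sites made in [BHN]. Our test function gives the dead ends, and the wells behind them, the same value as the metastable state, as in [BN, Section 10.1]. Proposition 3.1 is a hard-core version of the path method of [HS]. Growing a reference droplet next to an existing particle is a standard device on the lattice [BH, Chapter 17].

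**Outline.** Section 2 defines the model. Section 3 states two general propositions, which are proved in Section 5. Section 4 contains the main results. The energy landscape is analysed in Section 6, and the main theorems are proved in Sections 7 and 8.

## 2 Definition of the model

### 2.1 The soft disk gas

Let $\Lambda$ be a flat two-dimensional torus with area $|\Lambda|$ and shortest period $L$. Fix $\kappa\ge24$ and set
$$
v(r)=\begin{cases}+\infty,&r<1,\\ \min\{\kappa(r-1)-1,\,0\},&r\ge1.\end{cases}\tag{2.1}
$$
Radin's potential is the case $\kappa=24$. The hard-core diameter is $r_0=1$. A configuration is a finite set $\eta\subset\Lambda$ whose points are at mutual distance at least $r_0$. The space $\mathcal X$ of configurations is compact. The Hamiltonian at chemical potential $-3+h$ is the continuous function
$$
H(\eta)=\sum_{\{x,y\}\subset\eta}v(|x-y|)+(3-h)|\eta|.
$$
Throughout, $h\in(0,1)$ and $2/h\notin\mathbb N$.

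Two particles form a *bond* if their distance is at most $\frac{25}{24}r_0$. Particles that are not bonded do not interact, and each particle has at most six bonds.

Let $\lambda$ be the measure on $\mathcal X$ that equals $dx_1\cdots dx_n/n!$ on configurations with $n$ particles, with $\lambda(\{\emptyset\})=1$. We use the unnormalised Gibbs measure $\mu=e^{-\beta H}\lambda$.

### 2.2 Birth-and-death dynamics

The process $(\eta_t)_{t\ge0}$ has generator
$$
\mathcal Lg(\eta)=\int_\Lambda e^{-\beta[H(\eta\cup x)-H(\eta)]_+}\,[g(\eta\cup x)-g(\eta)]\,dx+\sum_{x\in\eta}e^{-\beta[H(\eta\setminus x)-H(\eta)]_+}\,[g(\eta\setminus x)-g(\eta)],
$$
where births that violate the hard core have rate zero. The rates are bounded and $\mu$ is reversible. The Dirichlet form is
$$
\mathcal E(g)=\int\lambda(d\eta)\int_\Lambda dx\;e^{-\beta\max\{H(\eta),H(\eta\cup x)\}}\,[g(\eta\cup x)-g(\eta)]^2 .\tag{2.2}
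$$
A move can be indexed by either of its ends, since
$$
\int\lambda(d\eta)\int_\Lambda F(\eta,x)\,dx=\int\lambda(d\eta)\sum_{x\in\eta}F(\eta\setminus x,x).
$$
The letters $c,C$ denote positive constants that do not depend on $\beta$.

### 2.3 The model with a smooth well

Let $V:[-1,\infty)\to[-1,\infty)$ be continuous, with $V\le0$ on $[0,1]$ and $V=0$ on $[1,\infty)$. Assume that $V(t)=-1$ exactly when $t=0$, and that $V$ is $C^2$ near $0$ with $V''(0)>0$. For $0<\alpha\le1/100$, the *smooth model* has $r_0=1-\alpha$ and
$$
v(r)=V\big((r-1)/\alpha\big),\qquad r\ge r_0.\tag{2.3}
$$
The other definitions are unchanged. We return to this model in Sections 4.4 and 8.

## 3 Model-independent definitions and results

Here we only use that $v$ has a hard core of diameter $r_0$ and is continuous on $[r_0,\infty)$.

### 3.1 Definitions

**1. Paths.** A *path* $\gamma$ is a finite sequence in $\mathcal X$ in which each step is a birth or a death. Its *height* $H(\gamma)$ is the largest energy along it. The path is *regular* if, whenever a particle $x$ is born, the particles at distance exactly $r_0$ from $x$ lie in an open half-plane bounded by a line through $x$.

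**2. Hitting times and capacities.** For a Borel set $\mathcal F\subset\mathcal X\setminus\{\emptyset\}$, let $\tau_{\mathcal F}$ be its hitting time and let $f_{\mathcal F}(\eta)=\mathbb P_\eta(\tau_\emptyset<\tau_{\mathcal F})$. The empty configuration is reached from everywhere in bounded mean time, and $f_{\mathcal F}$ is harmonic outside $\{\emptyset\}\cup\mathcal F$. Reversibility therefore gives
$$
\operatorname{cap}(\mathcal F):=\mathcal E(f_{\mathcal F})=-\mathcal Lf_{\mathcal F}(\emptyset)=\min\{\mathcal E(g):g(\emptyset)=1,\ g|_{\mathcal F}=0\}.\tag{3.1}
$$
This is the rate at which the process, while at $\emptyset$, starts an excursion that reaches $\mathcal F$.

**3. Target.** We write $\mathcal D_M=\{\eta:|\eta|\ge M\}$ and $\tau_M=\tau_{\mathcal D_M}$. Given a critical size $k<M$, the *time spent in the vapour* is
$$
T_M=\int_0^{\tau_M}\mathbf 1_{\{|\eta_t|<k\}}\,dt .
$$

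### 3.2 Results

**Proposition 3.1.** *Let $\gamma$ be a regular path from $\eta$ to $\xi$, and let $\varepsilon>0$. Put $\mathcal U'=\{\zeta:|\zeta|=|\xi|,\ H(\zeta)\le H(\xi)+\varepsilon\}$. There is a neighbourhood $\mathcal U$ of $\eta$ in $\mathcal X$ such that, for all $\beta$ and all bounded measurable $g$,*
$$
\int_{\mathcal U}g^2\,d\lambda\le Ce^{\beta(H(\gamma)+\varepsilon)}\mathcal E(g)+C\int_{\mathcal U'}g^2\,d\lambda .
$$

**Proposition 3.2.** *Let $\Gamma>0$, and assume that $\operatorname{cap}(\mathcal D_M)>0$ for large $\beta$. Suppose that*

*(i) $H(\eta)>0$ when $1\le|\eta|<k$, and $H(\eta)\ge\Gamma$ when $|\eta|=k$.*

*Then, under $\mathbb P_\emptyset$, the variable $\operatorname{cap}(\mathcal D_M)\,T_M$ converges in law to a standard exponential variable, and its mean tends to $1$. The same holds for $\operatorname{cap}(\mathcal D_M)\,\tau_M$ if, in addition,*

*(ii) every $\eta$ with $1\le|\eta|<M$ is joined to a configuration of lower energy by a regular path of height less than $H(\eta)+\Gamma$.*

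Both propositions are proved in Section 5.

## 4 Main results

### 4.1 Geometric definitions

**1. Ground states.** Let $\mathbb T$ be the triangular lattice with unit spacing. For $n\ge1$ put
$$
p(n)=\big\lceil\sqrt{12n-3}\,\big\rceil,\qquad e(n)=p(n)-hn .
$$
The *spiral* $S_1\subset S_2\subset\cdots$ starts at the origin and fills the hexagonal rings of $\mathbb T$ one after another. It goes once around each ring, beginning at the site that follows a corner. We use two known results.

- **(GS1)** [R], [DD, Theorem 3.5]. In the plane, the minimum of $H$ over configurations of $n$ particles is $e(n)$, and $S_n$ attains it. Every minimiser, called a *ground state*, is congruent to a connected subset of $\mathbb T$. For $n\ge3$ its bonds divide a simple polygon into unit triangles. The same sets are the packings of $n$ disks of unit diameter with the largest number of contacts, namely $3n-p(n)$ [Ha, HR].
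- **(GS2)** [DF, Theorem 1.1]. For $n=3j^2+2j$ and $n=3j^2+4j+1$, with $j\ge1$, the ground state is unique up to rotation and translation.

A *copy* of a planar set is its image under a rotation and a translation, projected to $\Lambda$. If $L$ is large compared with $n$, each component of the bond graph lifts to the plane. Then (GS1) holds in $\Lambda$ too, and the minimisers are the copies of the planar ones.

**2. Critical size.** For $j\ge1$, ring $j+1$ of the spiral consists of six rows, of lengths
$$
j,\quad j+1,\quad j+1,\quad j+1,\quad j+1,\quad j+2.\tag{4.1}
$$
The first particle of a row makes two bonds and raises the energy by $1-h$. Each later one makes three bonds and lowers it by $h$. In the first ring, $e(n)$ increases up to $n=6$, and particles $6$ and $7$ form a row of length two.

Let $\ell=\lfloor1/h\rfloor$. Between the starts of consecutive rows, $e$ increases exactly when the earlier row has length at most $\ell$. The maximum of $e$ is therefore attained at $3\ell^2+2\ell+1$ or at $3\ell^2+4\ell+2$. The second value of $e$ minus the first is $2-h(2\ell+1)\neq0$. Hence $e$ has a unique maximiser $k$. We set $\Gamma=e(k)$ and $Q=S_{k-1}$.

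| | $k$ | $\Gamma$ | side lengths of $Q$, in cyclic order | $m$ |
|---|---|---|---|---|
| $h(2\ell+1)>2$ | $3\ell^2+2\ell+1$ | $6\ell+3-hk$ | $\ell+1,\ \ell-1,\ \ell,\ \ell,\ \ell,\ \ell-1$ | $1$ |
| $h(2\ell+1)<2$ | $3\ell^2+4\ell+2$ | $6\ell+5-hk$ | $\ell-1,\ \ell+1,\ \ell,\ \ell,\ \ell,\ \ell+1$ | $2$ |

Here $m$ is the number of longest sides of the quasi-hexagon $Q$. Note that $Q$ has an axis of symmetry but no rotational symmetry. We record that
$$
e(n)\ge3\sqrt n-hn,\qquad e(n)>0\ \text{ for }n\le k,\qquad \Gamma\ge2/h.\tag{4.2}
$$
The second bound follows from the first because $k\le9\ell^2$. The third follows by taking $n=\lceil1/h\rceil^2$.

**3. Good and bad sites.** A side of $Q$ of length $j$ carries a row of $j$ vacant sites, each with two neighbours in $Q$. Such a site $s$ is *good* if $j=\ell+1$ and *bad* otherwise. The particle at $s$ in $Q\cup s$ is the *protuberance*. For a good site $s$, the sites of its row that are adjacent to $s$ are its *kinks*. Their number $n_s$ is $1$ at the two ends of the row and $2$ elsewhere.

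By compactness, for small $\delta>0$ the set $\{|\eta|=k,\ H(\eta)\le\Gamma+\delta\}$ splits into disjoint compact pieces $\mathcal C_\delta(S)$. There is one piece for each ground state $S$, up to rotation and translation. The configurations in $\mathcal C_\delta(S)$ have the bond graph of $S$, and they approach the copies of $S$ as $\delta\downarrow0$. We put
$$
\mathcal C^G_\delta=\bigcup_{s\text{ good}}\mathcal C_\delta(Q\cup s),\qquad \mathcal C^B_\delta=\bigcup_{s\text{ bad}}\mathcal C_\delta(Q\cup s).
$$

**4. The pocket.** Let $y_j=(\cos\frac{j\pi}3,\sin\frac{j\pi}3)$ for $j=0,1,2$. Define
$$
G=\Big\{x\in\mathbb R^2:\ \sum_{j=0}^2v(|x-y_j|)<-3+h\Big\},\qquad A=\text{area of }G .
$$
The *pocket* of a kink is the image of $G$ under the rigid motion that takes $0$ to the kink and $\{y_0,y_1,y_2\}$ to its three occupied neighbours.

**5. The vibrational integral.** For a ground state $S$, fix a bond $\{a,b\}$ and let
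$$
W_S=\{u\in(\mathbb R^2)^S:\ u_a=0,\ u_b\parallel b-a\}.
$$
This Euclidean space has dimension $2|S|-3$. Write $\epsilon_{xy}(u)=(x-y)\cdot(u_x-u_y)$ and
$$
J(S)=\int_{W_S}\ \prod_{\text{bonds }\{x,y\}}\mathbf 1_{\{\epsilon_{xy}(u)\ge0\}}\,e^{-\epsilon_{xy}(u)}\,du .
$$
Lemma 7.1 shows that $0<J(S)<\infty$.

### 4.2 Gate for the soft disk gas

In all the theorems we fix a density $\rho<2/\sqrt3$, that is, below close packing. We assume that $L\ge L_0(h,\rho)$, with $L_0$ large enough, and that
$$
k+\ell\le M\le\rho|\Lambda| .
$$
Limits are taken as $\beta\to\infty$ with everything else fixed.

**Theorem 4.1 (Gate).** *For every small $\delta>0$, an excursion from $\emptyset$ that is conditioned to reach $\mathcal D_M$ visits $\mathcal C_\delta^G$ before $\mathcal D_M$ with probability at least $1-Ce^{-c\beta}$.*

The proof is in Section 7.3.

### 4.3 Sharp asymptotics

Set
$$
t_\beta=\frac{(\kappa\beta)^{2k-3}}{2\pi|\Lambda|}\,e^{\beta\Gamma},\qquad \Theta=\frac{4mA}{\sqrt3}\Big(\frac1{1+A}+\frac{\ell-1}{1+2A}\Big).
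$$

**Theorem 4.2 (Nucleation time).** *There is an absolute constant $\rho_*>0$ such that the following holds whenever $M\le\rho_*|\Lambda|$.*

*(a) Under $\mathbb P_\emptyset$, $\tau_M/\mathbb E_\emptyset\tau_M$ converges in law to a standard exponential variable.*

*(b) For large $\beta$, $c\,t_\beta\le\mathbb E_\emptyset\tau_M\le C\,t_\beta$.*

*(c) If $h<1/3$, then*
$$
\mathbb E_\emptyset\tau_M=\frac{(\kappa\beta)^{2k-3}\,e^{\beta\Gamma}}{2\pi|\Lambda|\,J(Q)\,\Theta}\,[1+o(1)].
$$

**Theorem 4.3 (Time spent in the vapour).** *For every $M\le\rho|\Lambda|$ as above, statements (a)–(c) hold with $T_M$ in place of $\tau_M$. Moreover, $\operatorname{cap}(\mathcal D_M)\,\mathbb E_\emptyset T_M\to1$.*

These two theorems are also proved in Section 7.3.

**Remark 4.4.** The factor $2\pi|\Lambda|$ accounts for the position and the orientation of the droplet. Each of the other $2k-3$ degrees of freedom is confined to a scale $1/(\kappa\beta)$. From a good droplet, the protuberance dies at rate $1$ and a pocket is filled at rate close to $n_sA$. The constant $\Theta$ is $2/\sqrt3$ times the sum of the resulting success probabilities $n_sA/(1+n_sA)$.

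### 4.4 Results for the smooth model

Let $\Delta_Q$ be the determinant of the quadratic form $\sum_{\text{bonds}}\epsilon_{xy}(u)^2$ on $W_Q$.

**Theorem 4.5 (Smooth wells).** *There is $h_0=h_0(V)>0$ such that the following holds for the potential (2.3), provided that $h<h_0$ and $\alpha<\alpha_0(h,V)$. Theorem 4.1 remains valid, $T_M/\mathbb E_\emptyset T_M$ converges in law to a standard exponential variable, and*
$$
\mathbb E_\emptyset T_M=\frac{\sqrt{\Delta_Q}}{2\pi|\Lambda|\,\Theta}\Big(\frac{v''(1)\,\beta}{2\pi}\Big)^{k-3/2}e^{\beta\Gamma}\,[1+o(1)].
$$
*If $M\le\rho_*|\Lambda|$, the same statements hold for $\tau_M$.*

The proof is in Section 8.

## 5 Proof of the model-independent propositions

### 5.1 Proof of Proposition 3.1

Give a new label to each particle born along $\gamma$. Let $x_j$ be the position of the $j$-th one. By regularity there is a unit vector $\nu_j$ with $\nu_j\cdot(x_j-y)>0$ for every particle $y$ at distance $r_0$ from $x_j$ at its birth. Move $x_j$ by $\theta N^j\nu_j$, choosing first $N$ large and then $\theta$ small. Each displacement dominates the earlier ones. Hence every particle is now born at distance strictly greater than $r_0$ from those present. The energies along the path change by less than $\varepsilon/2$.

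Now let every labelled particle, initial or born, vary in a small disk around its position. Let $\mathcal U$ be the set of initial configurations in $\mathcal X$ obtained in this way. If the disks are small enough, each choice of positions with $\zeta_0\in\mathcal U$ gives a path $(\zeta_0,\dots,\zeta_n)$ in $\mathcal X$. Its height is at most $H(\gamma)+\varepsilon$, and it ends in $\mathcal U'$. We have
$$
g(\zeta_0)^2\le(n+1)\Big(g(\zeta_n)^2+\sum_{i=1}^n[g(\zeta_i)-g(\zeta_{i-1})]^2\Big).
$$
Integrate over all the positions. The left side gives a positive constant times $\int_{\mathcal U}g^2d\lambda$. In each term on the right, the particles that do not occur contribute a bounded factor, and those that do occur range over disjoint disks. The first term is therefore at most $C\int_{\mathcal U'}g^2d\lambda$. By (2.2), each of the others is at most $Ce^{\beta(H(\gamma)+\varepsilon)}\mathcal E(g)$. $\square$

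### 5.2 Proof of Proposition 3.2

Write $f=f_{\mathcal D_M}$ and $\operatorname{cap}=\operatorname{cap}(\mathcal D_M)$. The total time $T^0$ spent at $\emptyset$ before $\tau_M$ is a geometric sum of independent exponential holding times. It is thus exponential with rate $\operatorname{cap}$.

For $\mathcal A\subset\mathcal X\setminus\mathcal D_M$, let $w(\eta)$ be the mean time spent in $\mathcal A$ before $\tau_M$. This function is bounded, vanishes on $\mathcal D_M$, and solves $-\mathcal Lw=\mathbf 1_{\mathcal A}$ elsewhere. Hence
$$
\int_{\mathcal A}f\,d\mu=-\int f\,\mathcal Lw\,d\mu=-\int w\,\mathcal Lf\,d\mu=w(\emptyset)\operatorname{cap}.\tag{5.1}
$$
By (i) and compactness, $\mu(1\le|\eta|<k)\to0$. So $\operatorname{cap}\cdot\,\mathbb E_\emptyset(T_M-T^0)\to0$, which proves the claim for $T_M$. For $\tau_M$ it remains to show that
$$
\int_{\{|\eta|\ge k\}}f\,d\mu\to0.\tag{5.2}
$$

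Let $g$ vanish on $\{\emptyset\}\cup\mathcal D_M$. For $\eta$ with $1\le|\eta|<M$, take the path $\gamma$ from $\eta$ to $\xi$ given by (ii). Choose $\varepsilon>0$ with
$$
H(\gamma)\le H(\eta)+\Gamma-3\varepsilon,\qquad H(\xi)\le H(\eta)-3\varepsilon .
$$
Apply Proposition 3.1, and shrink $\mathcal U$ so that $H\ge H(\eta)-\varepsilon$ on it. This gives
$$
\int_{\mathcal U}g^2d\mu\le Ce^{\beta(\Gamma-\varepsilon)}\mathcal E(g)+Ce^{-\beta\varepsilon}\int g^2d\mu .
$$
Finitely many such neighbourhoods cover the compact set $\{1\le|\eta|<M\}$. We sum over them and absorb the last term. For some $c>0$ and all large $\beta$ we obtain
$$
\int g^2d\mu\le e^{\beta(\Gamma-2c)}\mathcal E(g).
$$
The process killed on $\{\emptyset\}\cup\mathcal D_M$ therefore decays in $L^2(\mu)$ at rate at least $e^{-\beta(\Gamma-2c)}$. Put $t=e^{\beta(\Gamma-c)}$. Since $\mu(\mathcal X)\le Ce^{C\beta}$,
$$
\int\mathbb P_\eta(\tau_\emptyset\wedge\tau_M>t)\,\mu(d\eta)\le\mu(\mathcal X)\exp(-e^{c\beta})\to0 .
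$$
To reach $\emptyset$ from $\{|\eta|\ge k\}$, the process must jump from $k$ to $k-1$ particles. By stationarity and (i),
$$
\int_{\{|\eta|\ge k\}}\mathbb P_\eta(\tau_\emptyset\le t)\,\mu(d\eta)\le t\,k\,\mu(|\eta|=k)\le Ce^{-c\beta}.
$$
Finally, $f(\eta)\le\mathbb P_\eta(\tau_\emptyset\le t)+\mathbb P_\eta(\tau_\emptyset\wedge\tau_M>t)$, and (5.2) follows. $\square$

## 6 Model-dependent tools

### 6.1 Geometric lemmas

For a finite set $S\subset\mathbb T$, let $P(S)$ be $3|S|$ minus the number of bonds. Then $H(S)=P(S)-h|S|$, and $P(S)$ is the number of maximal runs of consecutive sites of $S$ along lattice lines. The *hull* $\widehat S$ is the set of sites all three of whose lattice lines meet $S$. The hull of $Q\cup s$ consists of $Q$ and the row of $s$. It has $k+\ell$ sites if $s$ is good, and at most $k+\ell-1$ sites if $s$ is bad. We write $d$ for the graph distance in $\mathbb T$.

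**Lemma 6.1.** *Let $S\subset\mathbb T$ be a ground state.*

*(a) $S$ meets every lattice line in an interval.*

*(b) Any $a,b\in S$ are joined in $S$ by a lattice path of length $d(a,b)$.*

*(c) A vacant site has at most three neighbours in $S$. If it has three, it belongs to $\widehat S$.*

**Proof.** Let $q(S)$ be the number of lattice lines that meet $S$. Since $S$ is connected, $\widehat S$ is the intersection of $\mathbb T$ with three strips, so $P(\widehat S)=q(S)$. Hence
$$
p(|S|)=P(S)\ge q(S)=P(\widehat S)\ge p(|\widehat S|)\ge p(|S|).
$$
Equality holds throughout, which gives (a).

By (a), a shortest path in $S$ never leaves a lattice line and then returns to it. The three coordinates that label the lattice lines are thus monotone along the path. This gives (b).

If a vacant site $w$ has $j$ neighbours in $S$, then
$$
P(S)+3-j=P(S\cup w)\ge q(S\cup w)\ge q(S)=P(S).
$$
This gives (c). $\square$

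The next lemma shows that a small total strain creates no new place where a particle could make three bonds.

**Lemma 6.2.** *Let $S\subset\mathbb T$ be a ground state with $|S|\ge3$. Let $\varphi:S\to\mathbb R^2$ map distinct sites to points at distance at least $1$, and suppose that*
$$
\sigma:=\sum_{\text{bonds }\{a,b\}\text{ of }S}\big(|\varphi(a)-\varphi(b)|-1\big)\le\tfrac1{24}.
$$

*(a) After composing $\varphi$ with an isometry, $|\varphi(a)-\varphi(b)-(a-b)|\le3.4\,\sigma\,d(a,b)$ for all $a,b\in S$.*

*(b) Let $z$ be at distance at least $1$ from $\varphi(S)$, and let $N=\{a\in S:|z-\varphi(a)|\le\frac{25}{24}\}$. If $|N|\ge3$, then $N$ consists of three consecutive neighbours of a vacant site $w\in\widehat S$, and $w$ has no other neighbour in $S$.*

**Proof.** We begin with an elementary fact.

$(*)$ *Let $|x-y|\ge1$. If two points are at distances in $[1,\frac{25}{24}]$ from both $x$ and $y$, and lie on the same closed side of the line $xy$, then they are less than $1$ apart.*

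To see this, take $x,y=(\mp D/2,0)$ and note that $(25/24)^2-1<0.086$. Subtracting the two squared distances shows that the abscissa of such a point is at most $0.043$ in absolute value. Adding them shows that the square of its ordinate lies in a fixed interval of length $0.09$. The two ordinates thus differ by at most $0.3$, and $(*)$ follows.

(a) By $(*)$, the images of two adjacent triangles lie on opposite sides of their common edge. By (GS1), any two triangles of $S$ are linked by a chain of adjacent triangles. After a reflection, we may therefore assume that $\varphi$ preserves the orientation of every triangle.

The derivative of an angle of a triangle with respect to any side length is bounded, in absolute value, by the reciprocal of the altitude from that angle. For sides in $[1,\frac{25}{24}]$ this reciprocal is at most $(1-(25/48)^2)^{-1/2}<1.2$. So each angle of an image triangle differs from $\pi/3$ by at most $1.2$ times the sum of the elongations of its sides.

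Rotate so that one chosen bond keeps its direction. Any other bond is reached from it through a chain of distinct triangles, and each bond lies in at most two triangles. Every bond therefore turns by at most $2.4\sigma$, and its vector changes by at most $3.4\sigma$. Lemma 6.1(b) now gives (a).

(b) For $a,b\in N$, part (a) gives $|a-b|-0.142\,d(a,b)\le25/12$. This excludes $d(a,b)=3$, since then $|a-b|\ge\sqrt7$. It also excludes $d(a,b)\ge4$, since $|a-b|\ge\frac{\sqrt3}2d(a,b)$.

Suppose that $|a-b|=2$. The midpoint $a'$ of $a$ and $b$ belongs to $S$. The images of the bonds $aa'$ and $a'b$ differ in direction by at most $2.4\sigma\le0.1$, so $|\varphi(a)-\varphi(b)|>1.99$. Both $z$ and $\varphi(a')$ then lie within $0.31$ of the midpoint of $\varphi(a)$ and $\varphi(b)$, which is impossible.

All distances in $N$ are thus $1$ or $\sqrt3$. A lattice triangle with such sides has type $(1,1,1)$, $(1,1,\sqrt3)$ or $(\sqrt3,\sqrt3,\sqrt3)$. A triple in $N$ of the first type would give four mutually bonded points. This contradicts $(*)$, applied to an edge of their convex hull.

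A triple of either other type has a common neighbour $w\in\mathbb T$. This site is vacant, since otherwise $z$ and $\varphi(w)$ would have three common bonded points, contrary to $(*)$. For the type $(\sqrt3,\sqrt3,\sqrt3)$, Lemma 6.1(b) then puts all six neighbours of $w$ in $S$, contrary to Lemma 6.1(c).

Every triple in $N$ therefore has type $(1,1,\sqrt3)$. Four such sites would form a four-cycle without a diagonal, and $\mathbb T$ contains none. So $|N|=3$, and Lemma 6.1(c) completes the proof. $\square$

**Lemma 6.3.** *The set $G$ lies in the disk of radius $1/10$ about $0$, and its boundary has zero area. If $s$ is good, then $\{x:H(Q\cup\{s,x\})\le\Gamma\}$ is the union of the $n_s$ pockets of its kinks, up to a set of zero area.*

**Proof.** For $x\in G$, the three distances $|x-y_j|$ lie in $[1,\frac{25}{24}]$. Since $y_1=y_0+y_2$,
$$
2x\cdot y_2=|x-y_0|^2-|x-y_1|^2,\qquad 2x\cdot y_0=|x-y_2|^2-|x-y_1|^2.\tag{6.1}
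$$
Hence $|x\cdot y_0|$ and $|x\cdot y_2|$ are at most $0.043$, and $|x|\le0.086$. The boundary of $G$ is contained in three circles and the convex curve $\sum_j|x-y_j|=3+h/\kappa$.

A particle in a pocket thus interacts only with the three neighbours of the kink, and it lowers the energy. Conversely, a particle that does not raise the energy makes at least three bonds. By Lemma 6.2(b), its bonded particles are the three neighbours of a vacant site in the hull of $Q\cup s$. Such a site is a kink. $\square$

### 6.2 Main propositions

From now on $\delta$ is small, and in particular $\delta<\min\{h,1-h\ell\}$. Let $\mathcal B$ be the set of configurations that can be reached from $\mathcal C^B_\delta$ by a path in $\{|\eta|\ge k,\ H\le\Gamma+\delta\}$. This set is a countable union of compact sets.

**Proposition 6.4 (Entrance and dead ends).**

*(a) Let $|\eta|=k$ and $x\in\eta$, and suppose that $H(\eta)$ and $H(\eta\setminus x)$ are at most $\Gamma+\delta$. Then $\eta\in\mathcal C_\delta^G\cup\mathcal C_\delta^B$, and $x$ has two bonds.*

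*(b) Every configuration in $\mathcal B$ has fewer than $k+\ell$ particles, and $\mathcal B\cap\mathcal C^G_\delta=\emptyset$.*

**Proposition 6.5 (Growth).** *Let $s$ be a good site. In each of the following cases, every copy of $Q\cup\{s,x\}$ is joined to $\mathcal D_M$ by a regular path of height less than $\Gamma$:*

*(a) $x$ is a kink of $s$;*

*(b) $h<1/3$, and $x$ is any point in the pocket of a kink of $s$.*

**Proposition 6.6 (Absence of deep wells).** *There is an absolute constant $\rho_*>0$ such that every $\eta$ with $1\le|\eta|\le\rho_*|\Lambda|$ is joined to a configuration of lower energy by a regular path of height less than $H(\eta)+\Gamma$.*

### 6.3 Proof of Proposition 6.4

If $\eta$ has the same bond graph as a set $S\subset\mathbb T$, then $H(\eta)-H(S)$ is the sum of $1+v$ over the bonds of $\eta$. In particular, $H(\eta)\ge H(S)$.

(a) Let $\eta\in\mathcal C_\delta(S)$, and let $x$ correspond to a site $a\in S$ with $j$ bonds. Then
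$$
\Gamma-1+h=e(k-1)\le H(S\setminus a)=\Gamma-3+h+j\le\Gamma+\delta .
$$
Since $\delta<h$, this forces $j=2$, and $S\setminus a$ is a ground state. By (GS2) it is a copy of $Q$. The site $a$ has two neighbours in it, so $a$ is a good or a bad site.

(b) Consider a path in $\{|\eta|\ge k,\ H\le\Gamma+\delta\}$ that starts in $\mathcal C_\delta(Q\cup s)$, with $s$ bad. Let $Y$ be the hull of $Q\cup s$. We claim that each configuration on the path has the bond graph of a set $S\subset Y$ with $P(S)=p(k)$. Such a set is a ground state, because $|S|\ge k$.

The claim holds at the start. Suppose that it holds for $\eta$, with the set $S$. Since $|Y|\le k+\ell-1$,
$$
H(S)=\Gamma-h(|S|-k)\ge\Gamma-h(\ell-1).\tag{6.2}
$$

*The next step is a death.* Let $S'$ be obtained by removing the corresponding site from $S$. Then $H(S')\le\Gamma+\delta$, so
$$
P(S')\le p(k)+h(\ell-1)+\delta<p(k)+1 .
$$
As $|S'|\ge k$, we get $P(S')=p(k)$.

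*The next step is a birth.* Suppose that the new particle makes $j$ bonds. By (6.2), the new energy is at least $\Gamma-h\ell+3-j$. Since $\delta<1-h\ell$, this forces $j\ge3$. Again by (6.2), $H(\eta)-H(S)<1$. So all the bonds of $\eta$ lie in the linear part of $v$, and their total elongation is less than $1/\kappa\le1/24$. We lift the cluster to the plane and apply Lemma 6.2(b). The new bond graph is that of $S\cup w$, where $w\in\widehat S\subset Y$ has three neighbours in $S$. Thus $P(S\cup w)=p(k)$.

This proves the claim, and with it the bound on the number of particles. Finally, suppose that such a set $S$ had the bond graph of $Q\cup s'$ with $s'$ good. By Lemma 6.2(a) with $\sigma=0$, the two sets would be congruent. This is impossible, because their hulls have different sizes. $\square$

### 6.4 Proof of Proposition 6.5

(a) Complete the row of $s$, always adding a particle next to an occupied site of the row. The energy decreases at each step. By the mirror symmetry of $Q$, we arrive at a copy of $S_{k+\ell}$. Take the centre of this spiral as the origin.

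Let $\Pi$ be the Voronoi cell of the period lattice of $\Lambda$, and put $\Pi'=(1-4/L)\Pi$. The cell $\Pi$ is convex and contains the disk of radius $L/2$. Hence the sites of $\Pi'$ project to $\Lambda$ without creating new bonds. The Voronoi cells in $\mathbb T$ of these sites cover $(1-6/L)\Pi$. For large $L$ their number is therefore at least $\frac2{\sqrt3}(1-6/L)^2|\Lambda|\ge M$.

Fill these sites in the order of the spiral. The occupied neighbours of a new site lie among three consecutive directions, so the path is regular. As long as $S_n\subset\Pi'$, the energy is $e(n)<\Gamma$.

For larger $n$, let $z$ be a site of $S=S_n\cap\Pi'$ farthest from the origin. The set $S$ meets each lattice line in an interval, so $P(S)\le C|z|$. It contains every site in the convex hull of the point $z/2$ and the disk of radius $L/3$, so $|S|\ge cL|z|$. Here $c$ and $C$ are absolute. Thus $H(S)<0$ if $L$ is large.

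(b) By (a), it suffices to reach a configuration that consists of $Q$ and two adjacent sites of the row. We change only the row. Choose coordinates in which the side of $Q$ consists of the points $b_i=(i,0)$, $0\le i\le\ell+1$, and the sites of the row are
$$
s_i=\big(i-\tfrac12,\tfrac{\sqrt3}2\big),\qquad1\le i\le\ell+1 .
$$
There are at least four of these, since $h<1/3$. After a reflection, $s=s_j$ and $x$ lies in the pocket of $s_{j+1}$. If $j\ge2$, add $s_{j-1}$ and then remove $x$. Both resulting energies are below $\Gamma$.

Let $j=1$. Write $x=s_2+w$, where $w=(w_1,w_2)$ and $|w|<1/10$. Put
$$
a_0=|x-s_1|-1,\qquad a_1=|x-b_1|-1,\qquad a_2=|x-b_2|-1 .
$$
These numbers are non-negative, and $a:=a_0+a_1+a_2<h/\kappa$. Let $t=\max\{w_1,0\}$. Let $y$ be the point of the upper unit half-circle about $b_2$ with abscissa $\frac32+t$. Put
$$
a'=|y-b_1|-1=\sqrt{1+2t}-1,\qquad z_3=y+(1,0),\qquad z_4=y+(2,0).
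$$
We claim that
$$
0\le a'\le\min\{a_0,a_1\},\qquad1\le|z_3-s_2|\le1+a_0,\qquad1\le|z_3-x|\le1+a_2.\tag{6.3}
$$

**Case 1: $w_1\ge0$.** Since $|x-b_2|\ge1$, we have $x=y+(0,u)$ with $u\ge0$. The ordinate of $y$ is at least $\sqrt3/2$, so $u<1/10$. It follows that $a'\le a_1$, that $a'\le t\le a_0$, and that
$$
1\le|z_3-s_2|=|y-s_1|\le|x-s_1| .
$$
Moreover, $|z_3-x|^2=1+u^2\le1+\sqrt3\,u\le|x-b_2|^2$.

**Case 2: $w_1<0$.** Now $y=s_2$ and $z_3=s_3$, so only the last inequality in (6.3) needs proof. The constraint $|x-s_1|\ge1$ gives $|w_1|\le|w|^2/2\le|w|/20$, and hence $|w_2|\ge0.9|w|$. The constraint $|x-b_2|\ge1$ reads $-w_1+\sqrt3w_2+|w|^2\ge0$, which then forces $w_2>0$. Therefore
$$
|x-b_2|^2-|x-s_3|^2=w_1+\sqrt3w_2>0 .
$$

This proves (6.3). Suppose that the row holds $n$ consecutive particles whose bonds have total elongation $\sigma$. The energy is then $\Gamma-(n-1)h+\kappa\sigma$. It is less than $\Gamma$ if $n\ge2$ and $\sigma\le(n-1)a$. Each of $z_3$ and $z_4$ has elongation $a'$ in its bonds to $Q$, and $|z_4-z_3|=1$. By (6.3), the following path respects the hard core and stays below $\Gamma$.

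| Particles in the row | Bound on $\sigma$ |
|---|---|
| $s_1,\ x$ | $a$ |
| $s_1,\ x,\ z_3$ | $a+a'+a_2\le2a$ |
| $s_1,\ x,\ z_3,\ z_4$ | $a+2a'+a_2\le2a$ |
| $x,\ z_3,\ z_4$ | $2a$ |
| $z_3,\ z_4$ | $2a'\le a$ |
| $s_2,\ z_3,\ z_4$ | $2a'+a_0\le2a$ |
| $s_2,\ z_3$ | $a'+a_0\le a$ |
| $s_1,\ s_2,\ z_3$ | $a$ |
| $s_1,\ s_2$ | $0$ |

Every particle stays within $1/10$ of its site. The neighbours of a new particle thus lie within $12^\circ$ of three consecutive lattice directions, and the path is regular. $\square$

### 6.5 Proof of Proposition 6.6

We show that either a small set of particles can be removed at a profit, or there is room for a supercritical droplet. Put $r_1=\lceil2/h\rceil$ and $R=r_1+2$.

**Step 1: growing a hexagon from a corner.** Build the hexagon of side $1$ by placing a corner, then the centre, and then the other corners in cyclic order. Given the hexagon of side $j$, number its sides $1,\dots,6$ cyclically, with sides $1$ and $6$ meeting at the initial corner. Add complete rows on the sides $3,2,4,5,3,4$, in this order.

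Adding a row shortens its side by one and lengthens the two adjacent sides by one. The six rows therefore have the lengths (4.1). The result is the hexagon of side $j+1$, with the same initial corner. We obtain a regular path whose $n$-th configuration has energy $e(n)$. At side $r_1$ the energy is $6r_1+3-h(3r_1^2+3r_1+1)<0$.

**Step 2: configurations with a void.** Suppose that some point of $\Lambda$ is at distance at least $R$ from $\eta$. Since $\eta\neq\emptyset$, there is a point $o$ at distance exactly $R$ from $\eta$. Let $y=o+R\nu$ be a nearest particle, with $|\nu|=1$.

Grow the hexagon of side $r_1$ with centre $o+\nu$ from its corner $o+(R-1)\nu$, as in Step 1. This corner is at distance $1$ from $y$. All other distances between the hexagon and $\eta$ exceed $1$. The path is thus regular, and after $n\ge1$ births the energy is at most $H(\eta)+e(n)-1$. So its height is at most $H(\eta)+\Gamma-1$, and it ends below $H(\eta)$.

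**Step 3: removing a small disk.** Let $r=c_1/h$, where the absolute constant $c_1\le1/4$ is chosen below, and suppose that $r\ge1$. Let $B\ne\emptyset$ be any set of particles of $\eta$ contained in a disk of radius $r$. Then $|B|\le16r^2\le h^{-2}$, so (4.2) gives $H(B)\ge2\sqrt{|B|}$. Writing $b(B)$ for the number of bonds between $B$ and $\eta\setminus B$, we get
$$
H(\eta\setminus B)-H(\eta)\le b(B)-2\sqrt{|B|}.\tag{6.4}
$$

Remove all the particles in a closed disk of radius at most $r$, in order of increasing abscissa. At any stage, a bond from a removed particle to a remaining one starts within $25/24$ of the bounding circle or of a vertical chord. There are at most $C_1r$ such bonds, with $C_1$ absolute. Choose $c_1\le1/C_1$. By (6.4) and (4.2), the height of this path is at most $H(\eta)+1/h<H(\eta)+\Gamma$. So we are done if emptying some such disk lowers the energy.

**Step 4: otherwise there is a void.** Suppose that no such disk lowers the energy. We argue as in the density estimates for minimal surfaces. Fix $x\in\eta$, and let $n_j$ be the number of particles within distance $2j$ of $x$. For $2j\le r$, (6.4) gives
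$$
6(n_{j+1}-n_j)\ge2\sqrt{n_j},\qquad\text{and hence}\qquad\sqrt{n_{j+1}}\ge\sqrt{n_j}+\tfrac17 .
$$
The disk of radius $r+2$ about any particle therefore contains at least $r^2/196$ particles. When $r<1$ this conclusion holds trivially, so from here on $r$ is arbitrary.

Take a maximal subset of $\eta$ whose points are more than $2r+4$ apart. It has at most $196|\eta|/r^2$ elements. The disks of radius $R+2r+4\le10/h$ about these points cover the $R$-neighbourhood of $\eta$. The area of this neighbourhood is thus at most $19600\pi|\eta|/c_1^2$. With $\rho_*=10^{-5}c_1^2$ this is less than $|\Lambda|$, and Step 2 applies. $\square$

## 7 Proof of the main results for the soft disk gas

### 7.1 Weight of the critical droplets

**Lemma 7.1.** *For every ground state $S$ with $|S|\ge3$ we have $0<J(S)<\infty$. If $|S|=k$ and the group of rotations preserving $S$ has order $j$, then*
$$
t_\beta\,\mu(\mathcal C_\delta(S))\to J(S)/j .
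$$
*Moreover, $J(Q\cup s)=\frac2{\sqrt3}J(Q)$ for every good site $s$.*

**Proof.** Suppose that all the $\epsilon_{xy}(u)$ vanish. Then $u$ is an infinitesimal rigid motion on each triangle, and these motions agree on adjacent triangles. So $u=0$ if $u\in W_S$. It follows that $\sum|\epsilon_{xy}(u)|\ge c|u|$ on $W_S$, and $J(S)<\infty$. The dilation $u_x=x-a$ makes every $\epsilon_{xy}$ positive, so $J(S)>0$.

Write a configuration of $\mathcal C_\delta(S)$ as a copy of $\{x+u_x:x\in S\}$, with $u\in W_S$ small. There are $j$ ways to do so. Use polar coordinates for the position of the particle $b$ relative to $a$. The rigid motions then contribute $2\pi|\Lambda|$, and the Jacobian is $1+O(|u|)$.

The elongation of the bond $\{x,y\}$ is $\epsilon_{xy}(u)+O(|u|^2)$. The hard core requires each elongation to be non-negative, and $H-\Gamma$ is $\kappa$ times their sum. Hence $H-\Gamma\ge c|u|$ on the domain of integration. We substitute $u=u'/(\kappa\beta)$, and dominated convergence gives the limit.

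For the last statement, take the bond $\{a,b\}$ in $Q$. Use the values of $\epsilon$ on the two bonds of $s$ as coordinates for $u_s$. These bonds meet at an angle $\pi/3$, so the integral over $u_s$ equals $2/\sqrt3$. $\square$

### 7.2 Asymptotics of the capacity

**Proposition 7.2.** *For large $\beta$, $c\le t_\beta\operatorname{cap}(\mathcal D_M)\le C$. If $h<1/3$, then $t_\beta\operatorname{cap}(\mathcal D_M)\to J(Q)\,\Theta$.*

**Proof.** The test function $\mathbf 1_{\{|\eta|<k\}}$ in (3.1), together with Lemma 7.1, gives
$$
\operatorname{cap}(\mathcal D_M)\le k\,\mu(|\eta|=k)\le C/t_\beta.\tag{7.1}
$$

Assume now that $h<1/3$. Every particle of $Q$ then has at least three bonds, so the protuberance is the only particle of $Q\cup s$ with two. Since $Q$ has no rotational symmetry, the sets $\mathcal C_s:=\mathcal C_\delta(Q\cup s)$ for different good sites are disjoint. By Lemma 7.1, each has weight $[1+o(1)]\frac2{\sqrt3}J(Q)/t_\beta$. There are $2m$ good sites with $n_s=1$ and $m(\ell-1)$ with $n_s=2$. The claimed limit is therefore equivalent to
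$$
\operatorname{cap}(\mathcal D_M)=[1+o(1)]\sum_{s\text{ good}}\frac{n_sA}{1+n_sA}\,\mu(\mathcal C_s).\tag{7.2}
$$

**Upper bound.** Define
$$
g=\begin{cases}1&\text{on }\{|\eta|<k\}\cup\mathcal B,\\ (1+n_sA)^{-1}&\text{on }\mathcal C_s,\ s\text{ good},\\0&\text{elsewhere.}\end{cases}
$$
By Proposition 6.4(b), this function is well defined and vanishes on $\mathcal D_M$. Moves with an end above the level $\Gamma+\delta$ contribute $O(e^{-\beta(\Gamma+\delta)})$ to $\mathcal E(g)$. By Proposition 6.4(a) and the definition of $\mathcal B$, any other move that changes $g$ has an end $\eta$ in some $\mathcal C_s$.

Such a move is of one of two kinds. It may be the death of the protuberance, which has rate $1$ and leads to $g=1$. Otherwise it is a birth, which leads to $g=0$ because $\eta\notin\mathcal B$.

As $\beta\to\infty$, the normalised restriction of $\mu$ to $\mathcal C_s$ concentrates near the copies of $Q\cup s$. By Lemma 6.3 and dominated convergence, the total birth rate tends to $n_sA$ when $\beta\to\infty$ and $\eta$ approaches these copies. Hence
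$$
\mathcal E(g)\le\sum_{s\text{ good}}\mu(\mathcal C_s)\Big[\Big(\frac{n_sA}{1+n_sA}\Big)^2+\frac{n_sA}{(1+n_sA)^2}+o(1)\Big].
$$
This is the upper bound in (7.2).

**Lower bound.** Let $f=f_{\mathcal D_M}$, and fix a compact subset $G'$ of the interior of $G$, with area $A'$. Let $\mathcal K^-$ be the set of copies of $Q$. Let $\mathcal K^+$ be the set of copies of $Q\cup\{s,x\}$, where $s$ is good and $x$ lies in the image of $G'$ at a kink of $s$. Both sets are compact.

The reversed spiral joins each element of $\mathcal K^-$ to $\emptyset$ below the level $\Gamma$. Proposition 6.5(b) joins each element of $\mathcal K^+$ to $\mathcal D_M$ below $\Gamma$. Apply Proposition 3.1 along these paths, to $1-f$ and to $f$ respectively. The integrals over $\mathcal U'$ vanish, and $\mathcal E(f)\le Ce^{-\beta\Gamma}$ by (7.1). Taking finite covers, we find neighbourhoods $\mathcal U^\pm$ of $\mathcal K^\pm$ with
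$$
\int_{\mathcal U^-}(1-f)^2d\lambda+\int_{\mathcal U^+}f^2d\lambda\le Ce^{-c\beta}.\tag{7.3}
$$

For $\eta\in\mathcal C_s$, let $\eta^-$ be $\eta$ without its protuberance. Let $G'(\eta)$ be the union of the images of $G'$ at the $n_s$ kinks, placed by the rigid motion that represents $\eta$ in the proof of Lemma 7.1. Decrease $\delta$ so that $\eta^-\in\mathcal U^-$, and so that $\eta\cup x\in\mathcal U^+$ and $H(\eta\cup x)<\Gamma$ for all $x\in G'(\eta)$. This does not affect the asymptotics of $\mu(\mathcal C_s)$. Keeping only these moves in (2.2), we get
$$
\mathcal E(f)\ge\sum_{s\text{ good}}\int_{\mathcal C_s}\mu(d\eta)\Big([f(\eta^-)-f(\eta)]^2+\int_{G'(\eta)}[f(\eta)-f(\eta\cup x)]^2dx\Big).
$$

Replace $f(\eta^-)$ by $1$ and $f(\eta\cup x)$ by $0$. Since $H\ge\Gamma$ on $\mathcal C_s$, (7.3) and Minkowski's inequality show that this changes the square root of the right side by at most $Ce^{-\beta(\Gamma+c)/2}$. This error is $o(t_\beta^{-1/2})$. For every real $u$,
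$$
(1-u)^2+n_sA'u^2\ge\frac{n_sA'}{1+n_sA'} .
$$
We obtain the lower bound in (7.2) with $A'$ in place of $A$. By Lemma 6.3 we may let $A'\uparrow A$.

**Lower bound for general $h$.** Fix one good site $s$ and one of its kinks $s'$. Let $\mathcal K^+$ be the set of copies of $Q\cup\{s,s'\}$. By Proposition 6.5(a), the estimate (7.3) still holds. The points $-ty_1$ lie in the interior of $G$ for small $t>0$. We can therefore choose a closed disk $G'$ in that interior so close to $0$ that all the corresponding configurations lie in $\mathcal U^+$. The preceding argument, restricted to this site and this kink, gives
$$
\operatorname{cap}(\mathcal D_M)\ge c\,\mu(\mathcal C_\delta(Q\cup s))\ge c/t_\beta .\qquad\square
$$

### 7.3 Proof of Theorems 4.1, 4.2 and 4.3

**Proof of Theorem 4.1.** Consider a path from $\emptyset$ to $\mathcal D_M$ of height at most $\Gamma+\delta$. By Proposition 6.4(a), its last step from $k-1$ to $k$ particles ends in $\mathcal C^G_\delta\cup\mathcal C^B_\delta$. By Proposition 6.4(b) it cannot end in $\mathcal C^B_\delta$, because $M\ge k+\ell$.

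An excursion that reaches $\mathcal D_M$ without visiting $\mathcal C_\delta^G$ must therefore visit $\mathcal F=\{H>\Gamma+\delta\}$. By (3.1), $\operatorname{cap}(\mathcal F)\le\mathcal E(\mathbf 1_{\mathcal F})\le Ce^{-\beta(\Gamma+\delta)}$. The conditional probability of this event is thus at most
$$
\frac{\operatorname{cap}(\mathcal F)}{\operatorname{cap}(\mathcal D_M)}\le C\beta^{2k-3}e^{-\beta\delta}.\qquad\square
$$

**Proof of Theorems 4.2 and 4.3.** Condition (i) of Proposition 3.2 follows from (GS1) and (4.2). If $M\le\rho_*|\Lambda|$, condition (ii) is Proposition 6.6. Both theorems now follow from Propositions 3.2 and 7.2. $\square$

## 8 Proof of the results for the smooth model

The energies of subsets of $\mathbb T$ are the same in the two models. The proofs of Propositions 6.5(a) and 6.6 use only these energies, the hard core, the range of $v$, the bounds $v\ge-1$ and $v\le0$ on $[1,\infty)$, and (GS1) for $n\le h^{-2}$. The particular form (2.1) entered the argument at four points, which we now treat for (2.3).

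**1. Ground states.** Off the lattice, (GS1) is needed only for $n\le9/h^2$. We show that it holds in this range when $\alpha$ is small. Fix $n$, let $\alpha_j\to0$, and let $\eta_j$ be planar configurations of $n$ particles with $H(\eta_j)\le e(n)$. Each has at least $3n-p(n)$ pairs at distance less than $1+\alpha_j$. Translate the components of the bond graph so that they stay bounded and at distance at least $2$ from each other.

A subsequence converges to a packing with at least $3n-p(n)$ contacts. By [Ha, HR], this limit is a ground state $S$. For large $j$ in the subsequence, $\eta_j$ has the bond graph of $S$. The inequality $H(\eta_j)\le e(n)$ then forces all its bonds to have length $1$. So $\eta_j$ is congruent to $S$, as required.

**2. Rigidity.** In the proof of Proposition 6.4(b), the bound $H(\eta)-H(S)<1$ implies that all bonds are shorter than $1+\alpha$. After dilation by $1/(1-\alpha)$, the hard-core diameter is $1$ and the total elongation is at most $6(k+\ell)\alpha/(1-\alpha)$. This is below $1/24$ for small $\alpha$, so Lemma 6.2 applies. The same dilation allows its use in Lemma 6.3.

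**3. The pocket.** Put $F(x)=\sum_j\big(1+v(|x-y_j|)\big)$, so that $G=\{F<h\}$. In this paragraph, $o(1)$ refers to $h\to0$ and is uniform in $\alpha$. If $F(x)\le h$, then $|x-y_j|=1+o(1)\alpha$ for each $j$. By (6.1), $|x|=o(1)\alpha$.

We have $\sum_j(x\cdot y_j)^2=\frac32|x|^2$. On a disk of radius $o(1)\alpha$, the function $F$ is therefore strictly convex and satisfies
$$
F(x)=\big(\tfrac34+o(1)\big)\,v''(1)\,|x|^2 .
$$
So Lemma 6.3 holds for small $h$.

For Proposition 6.5(b), only the case $s=s_1$, $x=s_2+w$ needs a new argument. The bond from $x$ to the exact site $s_3$ has excess energy at most $(\frac12+o(1))v''(1)|w|^2$. By the last display, this is less than $h$ when $h$ is small. Consider the path whose row contents are, in order,
$$
\{s_1,x\},\quad\{s_1,x,s_3\},\quad\{s_1,x,s_3,s_4\},\quad\{x,s_3,s_4\},\quad\{s_3,s_4\}.
$$
The total excess energy is less than $h$ in the first configuration, less than $2h$ in the next three, and zero in the last. The path thus stays below $\Gamma$.

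**4. Weights.** In the coordinates of Lemma 7.1, the hard core is now inactive near $u=0$, and
$$
H-\Gamma=\tfrac12v''(1)\sum_{\text{bonds}}\epsilon_{xy}(u)^2+o(|u|^2).
$$
The quadratic form is positive definite on $W_S$. By Laplace's method, every set $\mathcal C_\delta(S)$ has weight of order $\beta^{-(k-3/2)}e^{-\beta\Gamma}$. For a good site $s$, the same change of variables for $u_s$ as before gives
$$
\mu(\mathcal C_\delta(Q\cup s))=[1+o(1)]\;2\pi|\Lambda|\,\frac2{\sqrt{3\Delta_Q}}\Big(\frac{2\pi}{v''(1)\beta}\Big)^{k-3/2}e^{-\beta\Gamma}.
$$

With these four changes, the proof of (7.2) and the arguments of Section 7.3 apply as written. Inserting the last formula into (7.2) proves Theorem 4.5. $\square$
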